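\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}

\title{\textbf{Threshold speeds and sharp wavefronts for reaction-diffusion systems with doubly degenerate diffusivity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We classify the wavefronts of the bacterial growth system
\[n_t=d\,n_{xx}-f(n,b),\qquad b_t=[g(n)h(b)b_x]_x+f(n,b)\]
in two settings. For $d=0$, the reaction is only Lipschitz continuous, $g$ and $h$ are only continuous, and their orders of vanishing are arbitrary. We prove existence and uniqueness on a closed half-line of speeds, and we find a necessary and sufficient condition for sharpness. We also give a min-max formula for the threshold speed and explicit bounds with optimal constants. For the Kawasaki model $f(n,b)=g(n)h(b)=nb$ we treat every $d\ge0$. Below a critical value $d_*$, the threshold speed is positive and is the only speed with a sharp front. For $d\ge d_*$, every positive speed is admissible and no front is sharp. This settles a conjecture of Malaguti and Sovrano. For $d=0$ we also disprove the conjectured value $1/\sqrt2$ of the threshold.

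\smallskip
\noindent\textbf{Mathematics Subject Classifications:} 35C07, 35K57, 35K65.

\noindent\textbf{Keywords:} degenerate diffusion, wavefront, threshold speed, sharp profile, nutrient diffusion.
\end{abstract}

\section{Introduction}\label{s1}

This paper concerns the reaction-diffusion system
\begin{equation}\label{pde}
n_t=d\,n_{xx}-f(n,b),\qquad b_t=[g(n)h(b)b_x]_x+f(n,b),
\end{equation}
where $x\in\mathbb R$ and $d\ge0$. The unknowns are a nutrient concentration $n$ and a bacterial density $b$, and the bacteria stop moving when either of them vanishes. The basic example is
\begin{equation}\label{K}
f(s,r)=sr,\qquad g(s)=s,\qquad h(r)=r,
\end{equation}
proposed by Kawasaki et al.~\cite{K} for colonies of \emph{Bacillus subtilis}.

For scalar degenerate Fisher-KPP equations, fronts exist on a closed half-line of speeds, and only the slowest one is sharp \cite{SM}; see \cite{BCM,GK} for weaker assumptions. Satnoianu et al.~\cite{SMGA} described the same picture for \eqref{K} with $d=0$. They gave the lower bound $\sqrt{1/6}$ for the threshold speed and conjectured the value $\sqrt{1/2}$ (see the account in \cite[Section~2]{MST}). Mu\~noz-Hern\'andez, Sovrano and Taddei~\cite{MST} proved that the picture holds for $d=0$ and all $f,g,h$ of class $C^1$ that vanish as in \eqref{K} and satisfy
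\begin{equation}\label{old}
L_1sr\le f(s,r)\le L_2sr,\quad \dot g(0)>0,\quad \dot h(0)>0,\quad g(s)\ge M_g\,g(s_1)\ \text{ for } s\ge s_1,
\end{equation}
with positive constants $L_1,L_2,M_g$. They also bounded the threshold $c_0$ from both sides. In case \eqref{K} their bounds read $1/12\le c_0^2\le4$.

Less is known when the nutrient diffuses. For \eqref{K} with $d>0$, Malaguti and Sovrano~\cite{MS} proved existence and uniqueness of wavefronts for all sufficiently large speeds. They conjectured that there is a threshold speed with a sharp front. The half-line structure cannot be taken for granted here, since it may fail in related combustion systems \cite{Bo}. Recently Brezin, Shaffer and Korolev~\cite{BSK} found, by simulations and formal approximations, that colonies cease to advance at a constant speed when $d$ exceeds a value of about $1$.

We remove all the conditions \eqref{old}, as well as the $C^1$ regularity, from the theorem of \cite{MST}. We replace its speed estimates by an exact formula and by bounds with optimal constants. We then determine the admissible speeds and the sharp fronts of the Kawasaki model for every $d\geq0$.

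\subsection{Assumptions and main results}

Setting $\xi=x-ct$, $n=\eta(\xi)$ and $b=\beta(\xi)$, we are led to
\begin{gather}
d\eta''+c\eta'=f(\eta,\beta),\qquad \big(g(\eta)h(\beta)\beta'\big)'+c\beta'+f(\eta,\beta)=0,\label{ode}\\
(\eta,\beta)(-\infty)=(0,1),\qquad(\eta,\beta)(+\infty)=(1,0).\label{bc}
\end{gather}
Our standing assumptions are:
\begin{enumerate}[nosep]
\item[$(H_1)$] $f\colon[0,1]^2\to[0,+\infty)$ is Lipschitz with constant $L$, and $f(s,r)=0$ exactly when $sr=0$;
\item[$(H_2)$] $g,h\colon[0,1]\to[0,+\infty)$ are continuous and vanish exactly at $0$.
\end{enumerate}
We write $F(s,r):=g(s)h(r)f(s,r)$ and $H(r):=\int_0^rh$.

\begin{definition}[Wavefront]
A wavefront with speed $c\ne0$ is a pair of continuous functions $\eta,\beta\colon\mathbb R\to[0,1]$ satisfying \eqref{bc}, such that $H(\beta)$ is locally absolutely continuous, the first equation in \eqref{ode} holds classically, and the second holds in distributions, with $h(\beta)\beta'$ read as $H(\beta)'$.
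\end{definition}

Monotonicity is not assumed; it is proved in Lemma~\ref{l-first}. We exclude $c=0$ because, for $d=0$, pairs with $\eta\beta\equiv0$ give trivial standing waves. A speed is \emph{admissible} if it has a wavefront.

\begin{definition}[Classical and sharp wavefronts]
Let $\tau:=\sup\{\xi:\beta(\xi)>0\}$. A wavefront is classical if $\beta$ and $g(\eta)h(\beta)\beta'$ belong to $C^1(\mathbb R)$. It is sharp if $\tau<+\infty$ and $\beta$ is not differentiable at $\tau$.
\end{definition}

Let $\mathcal V$ be the set of $v\in C[0,1]\cap C^1(0,1)$ with $v(1)=1$ such that $0<v(r)<r$ and $\dot v(r)>0$ in $(0,1)$. Let $\mathcal V_0$ consist of those $v\in\mathcal V$ with $v(r)=o(r)$ as $r\to0$. For $v\in\mathcal V$, and for $a,k\in C[0,1]$ positive in $(0,1]$, put
\[
R_v(r):=\frac{F(1-v(r),r)}{(r-v(r))\,\dot v(r)},\qquad
\Lambda(a,k):=\sup_{0<r<1}\ \int_0^rk(y)\,\dd y\Big/\!\int_0^r\frac{r-y}{a(1-y)}\,\dd y .
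\]

\begin{theorem}\label{T1}
Let $d=0$ and assume $(H_1)$--$(H_2)$. There is $c_0\in(0,+\infty)$ with the following properties.
\begin{enumerate}[label=$(\roman*)$]
\item A wavefront with speed $c$ exists if and only if $c\ge c_0$. It is unique up to shifts, and its components are strictly monotone in $(-\infty,\tau)$.
\item If $c>c_0$, then $\tau=+\infty$ and the wavefront is classical. If $c=c_0$, then $\tau<+\infty$ if and only if $\int_0^1h(y)y^{-1}\dd y<+\infty$, and the wavefront is sharp if and only if
\begin{equation}\label{sharp}
\liminf_{r\to0^+}\frac1r\int_0^r\frac{h(y)}y\,\dd y<+\infty .
\end{equation}
\item $\displaystyle c_0^2=\min_{v\in\mathcal V}\,\sup_{(0,1)}R_v=\max_{v\in\mathcal V_0}\,\inf_{(0,1)}R_v$.
\item If $F(s,r)\ge a(s)k(r)$, then $c_0^2\ge\Lambda(a,k)$. If $F(s,r)\le a(s)k(r)$ with $a$ nondecreasing, then $c_0^2\le4\Lambda(a,k)$. The constants $1$ and $4$ are optimal, even for smooth data satisfying \eqref{old} with $F(s,r)=s^2k(r)$.
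\end{enumerate}
\end{theorem}

For example, the theorem covers $f=s^{m_1}r^{m_2}$, $g=s^\alpha$, $h=r^\gamma$ for all $m_1,m_2\ge1$ and $\alpha,\gamma>0$, whereas \eqref{old} forces all four exponents to equal $1$. In this family $(iv)$ gives $c_0$ within a factor $2$, and the slowest front is sharp exactly when $\gamma\ge1$. Remark~\ref{r-comp} shows that $(iv)$ implies both estimates of \cite{MST}.

\begin{theorem}\label{T2}
Assume \eqref{K}. There are $d_*\in(0,+\infty)$ and a continuous function $c_0\colon[0,+\infty)\to[0,+\infty)$, positive exactly on $[0,d_*)$, such that:
\begin{enumerate}[label=$(\roman*)$]
\item if $0\le d<d_*$, a wavefront exists if and only if $c\ge c_0(d)$; it is sharp for $c=c_0(d)$, and classical with $\tau=+\infty$ for $c>c_0(d)$;
\item if $d\ge d_*$, a wavefront exists if and only if $c>0$, and it is always classical with $\tau=+\infty$.
\end{enumerate}
All these wavefronts are unique up to shifts. With $c_K:=c_0(0)$,
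\begin{equation}\label{num}
\frac{12}{25}<c_K^2<\frac12,\qquad c_K-\frac d{c_K}\le c_0(d)\le c_K,\qquad c_K^2\le d_*\le2 .
\end{equation}
\end{theorem}

In \cite{BSK,MS} the diffusivities are normalized to $1$ and $Dnb$. This corresponds to $d=1/D$, with speeds multiplied by $\sqrt D$. The conjecture of \cite{MS} is therefore true for $D>1/d_*$ and false for $D\le1/d_*$. The bounds $\sqrt{D/15}-1$ and $2\sqrt{De^D}$ of \cite{MS} are replaced by $c_K\sqrt D-1/(c_K\sqrt D)$ and $c_K\sqrt D$, whose difference tends to $0$ as $D\to+\infty$. Theorem~\ref{T2} also proves, at the level of traveling waves, the transition observed in \cite{BSK}. We do not determine the exact value of $d_*$, and we do not study the Cauchy problem.

\subsection{Organization of the paper}

Section~\ref{s2} reduces \eqref{ode}--\eqref{bc} to singular first-order problems. Section~\ref{s3} proves Theorem~\ref{T1}$(i)$--$(iii)$, and Section~\ref{s4} contains the speed estimates for $d=0$. Section~\ref{s5} proves Theorem~\ref{T2}. Its main tool is Lemma~\ref{l-key}, which compares two trajectories at equal values of the ratio between the diffusive flux and $c\beta$.

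\section{Preliminary results}\label{s2}

We begin with the first integral used in \cite{MS,MST}.

\begin{lemma}\label{l-first}
Let $(\eta,\beta)$ be a wavefront and $S:=\eta+d\eta'/c$. Then $c>0$, $\eta>0$, $S(-\infty)=0$, $S(+\infty)=1$, and
\begin{equation}\label{first}
cS'=f(\eta,\beta),\qquad g(\eta)H(\beta)'=-cW,\qquad W:=\beta+S-1 .
\end{equation}
In $(-\infty,\tau)$ we have $\beta>0$, $W>0$, $\beta'<0$ and $S'>0$. If $\tau<+\infty$, then $(S,\beta)\equiv(1,0)$ in $[\tau,+\infty)$.
\end{lemma}

\begin{proof}
The function $d\eta'+c\eta$ is nondecreasing. If $d>0$, then $\eta'$ has limits at $\pm\infty$, and they vanish because $\eta$ is bounded. So in all cases $d\eta'+c\eta$ runs from $0$ to $c$, and $c>0$. Since $0\le f(\eta,\beta)\le L\eta$, the function $\eta\geq0$ solves a linear equation with bounded coefficients. A zero of $\eta$ would be double and would force $\eta\equiv0$.

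By \eqref{ode}, $g(\eta)H(\beta)'+cW$ is a constant $C$. Then $H(\beta)'\to C/g(1)$ at $+\infty$, so $C=0$. Before the first zero of $\beta$, we have $\beta\in C^1$ and $W'>0$ wherever $W\le0$. As $W(-\infty)=0$, this gives $W>0$ and $\beta'<0$ there. At the first zero of $\beta$, if there is one, we get $S\ge1$. From that point on $S\equiv1$, hence $f(\eta,\beta)\equiv0$ and $\beta\equiv0$.
\end{proof}

In particular, a wavefront with $\tau=+\infty$ is classical, and its component $\beta$ is $C^2$ if $g,h\in C^1$.

\paragraph{Reduction to singular first-order problems.}
Take $s=S(\xi)\in(0,1)$ as the variable and put $B(s):=\beta(\xi)$. For $d=0$ we obtain, as in \cite[Section~4]{MST},
\begin{equation}\label{P0}
F(s,B)\dot B=-c^2(B+s-1),\qquad 1-s<B<1 .
\end{equation}
Whenever $d>0$ we assume \eqref{K}, and we set
\[
p:=\frac{cS}\eta>0,\qquad \varrho:=\frac{p-c}d=\frac{\eta'}\eta,\qquad p_\infty:=\frac{c+\sqrt{c^2+4d}}2 .
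\]
Then $p'=\beta-p(p-c)/d$. If $p>p_\infty$ at some point, then $p$ blows up backward in finite time. If $p<p_\infty-\varepsilon$ at a sufficiently negative point, then $p'$ is bounded below by a positive constant to the left of it, which contradicts $p>0$. Thus $p(-\infty)=p_\infty$, as observed in \cite{MS}, and
\begin{equation}\label{Pd}
s^2B^2\dot B=-p^2(B+s-1),\quad sB\dot p=p(B-p\varrho),\quad 1-s<B<1,\quad p(0^+)=p_\infty .
\end{equation}
Every solution of \eqref{Pd} on an interval $(0,s_1)$, where $\varrho$ stands for $(p-c)/d$, satisfies
\begin{equation}\label{pmon}
B<p\varrho<1,\qquad \dot p<0,\qquad c<p<p_\infty .
\end{equation}
Indeed, $G:=p\varrho-B$ satisfies $G(0^+)=0$ and $\dot G=-\frac{p(2p-c)}{dsB}G-\dot B$. As long as $p>c$, we have $\dot G>0$ wherever $G\le0$, so $G>0$. This in turn prevents $p$ from reaching $c$, and \eqref{pmon} follows.

In both problems $B$ is decreasing, and we write $B(1)$ for $B(1^-)$.

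\begin{lemma}\label{l-equiv}
Wavefronts with speed $c>0$, up to shifts, correspond bijectively to solutions in $(0,1)$ of \eqref{P0}, respectively \eqref{Pd}, with $B(1)=0$.
\end{lemma}

\begin{proof}
It remains to recover the wavefront. Solve $S'=f(S,B(S))/c$, respectively $S'=SB(S)/p(S)$, by separation of variables. The right-hand side is positive and $O(S)$. Hence $S$ is unique up to shifts and increases from $0$ to $1$ on some interval $(-\infty,\tau)$. Put $\beta=B(S)$ and $\eta=S$, respectively $\eta=cS/p(S)\in(0,1)$. Then $d\eta'+c\eta=cS$ and \eqref{first} holds. If $\tau<+\infty$, continue with $(S,\beta)=(1,0)$ and $d\eta'+c\eta=c$. Since $W\to0$ and $f\to0$ at $\tau$, \eqref{first} holds on $\mathbb R$, and \eqref{ode}--\eqref{bc} follow.
\end{proof}

Along a solution of either problem we use the notation
\[
r:=B(s),\quad \ell:=-\ln r,\quad u:=\frac Wr=1-\frac{1-s}r\in(0,1),\quad
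\Theta:=\begin{cases}F(s,r)/(c^2r),&d=0,\\ s^2r/p^2,&d>0.\end{cases}
\]
The variable $\ell$ increases with $s$. In both cases $\dot B=-u/\Theta$, and therefore
\begin{equation}\label{u}
u\,u_\ell=Z:=\Theta-u(1-u).
\end{equation}

\begin{lemma}\label{l-dich}
Every wavefront is either \emph{flat}, meaning $u\to0$ as $s\to1$, or \emph{steep}, meaning $u\to1$. A flat wavefront has $\tau=+\infty$. A steep wavefront has $\tau<+\infty$ if and only if $\int_0^1h(y)y^{-1}\dd y<+\infty$, and it is sharp if and only if \eqref{sharp} holds.
\end{lemma}

\begin{proof}
As $s\to1$ we have $\ell\to+\infty$. Also $\Theta\to0$, because $\Theta\le Lh(r)\max g/c^2$. Given $\delta\in(0,1/2)$, \eqref{u} shows that eventually $u_\ell\le-\delta(1-\delta)/2$ whenever $u\in[\delta,1-\delta]$. This proves the alternative.

In the flat case, eventually $cS'\le L\beta\le2L(1-S)$, so $S$ never reaches $1$. In the steep case, \eqref{first} gives
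\[
\frac{\dd}{\dd\xi}\int_{\beta(\xi)}^1\frac{h(y)}y\,\dd y=\frac{cu}{g(\eta)}\longrightarrow C\in(0,+\infty)\quad\text{as }\xi\to\tau^- .
\]
This yields the criterion for $\tau<+\infty$, and in that case $C(\tau-\xi)\sim\int_0^{\beta(\xi)}h(y)y^{-1}\dd y$. Finally, $\beta$ is differentiable at $\tau$ exactly when $(\tau-\xi)/\beta(\xi)\to+\infty$.
\end{proof}

\section{Existence and uniqueness of wavefronts for an immobile nutrient}\label{s3}

In this section and the next, $d=0$. Let $B\in C^1((0,1);(0,1])$ with $B(0^+)=1$. We call $B$ a \emph{subsolution} for the speed $c$ if $F(s,B)\dot B+c^2(B+s-1)\le0$, and a \emph{supersolution} if the opposite inequality holds. The next lemma takes the place of the center manifold argument of \cite{MST}.

\begin{lemma}\label{l-comp}
If $B_1$ is a subsolution and $B_2$ is a supersolution for the same $c>0$, then $B_1\le B_2$.
\end{lemma}

\begin{proof}
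Suppose that $(s_0,s_1)$ is a component of $\{B_1>B_2\}$. On it,
\[\Phi(s):=\int_{B_2(s)}^{B_1(s)}h(r)f(s,r)\,\dd r\]
is positive and locally Lipschitz, with $\Phi(s_0^+)=0$. Almost everywhere,
\[
\dot\Phi\le\Big(L\max h-\frac{c^2}{g(s)}\Big)(B_1-B_2).
\]
If $s_0=0$, the right-hand side is negative near $0$, which is impossible. If $s_0>0$, then $B_1-B_2\le C\Phi$ near $s_0$, and Gronwall's lemma contradicts $\Phi>0$.
\end{proof}

\begin{proposition}\label{p-B}
For each $c>0$, \eqref{P0} has exactly one solution $B_c$ in $(0,1)$. For each $s\in(0,1)$, the map $c\mapsto B_c(s)$ is continuous and nonincreasing.
\end{proposition}

\begin{proof}
By Peano's theorem, the equation has a forward solution from $(\varepsilon,1)$. It stays in $1-s<B\le1$ on $[\varepsilon,1)$, because $\dot B=0$ on the line $B=1-s$. These solutions are equi-Lipschitz on compact subsets of $(0,1)$. Letting $\varepsilon\to0$ along a sequence, we get a solution with $1-s\le B\le1$. It cannot touch the line, since at a contact point we would have $\dot B=-1$. Hence $\dot B<0$ and $B<1$. Lemma~\ref{l-comp} gives uniqueness and monotonicity in $c$. Continuity follows from uniqueness and the same compactness.
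\end{proof}

\begin{proposition}\label{p-c0}
The admissible speeds form a half-line $[c_0,+\infty)$ with $c_0>0$, and the wavefront with speed $c_0$ is steep.
\end{proposition}

\begin{proof}
\emph{Step 1. The speeds with a flat wavefront form an open set containing all large $c$.} Suppose that $u<1/2$ at some point and that $\Theta<1/4$ from there on. By \eqref{u}, $u$ stays below $1/2$. So $B_c<2(1-s)$, and we have a flat wavefront. Now $u<1/2$ at $s=1/2$, and $\Theta\le Lh(r)\max g/c^2$, so this applies to all large $c$. By Proposition~\ref{p-B} it also applies, at a point $s$ close to $1$, to all speeds near one with a flat wavefront.

\emph{Step 2. The set $\{c>0:B_c(1)>0\}$ is open and contains all small $c$.} For every $\delta>0$ we have $|\dot B_c|\le C_\delta c^2$ where $s\ge1/2$ and $B_c\ge\delta$. Since $B_c(1/2)>1/2$, small speeds belong to the set. If $B_c(1)=2\delta$, then nearby speeds $\tilde c$ have $B_{\tilde c}>2\delta$ at a fixed point close to $1$, and so $B_{\tilde c}(1)\ge\delta$.

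By monotonicity and Step 2, the admissible speeds form a closed half-line with a positive endpoint. By Step 1, the wavefront at the endpoint is not flat.
\end{proof}

For $c\ge c_0$, the function $v_c(r):=1-B_c^{-1}(r)$ belongs to $\mathcal V$, and $R_{v_c}\equiv c^2$. It belongs to $\mathcal V_0$ exactly when the wavefront is steep. For any $v\in\mathcal V$, the function $B^v(s):=v^{-1}(1-s)$ is a supersolution if $R_v\le c^2$ and a subsolution if $R_v\ge c^2$.

\begin{lemma}\label{l-nag}
If $v\in\mathcal V_0$, then $\inf R_v\le c_0^2$.
\end{lemma}

\begin{proof}
We argue as in Nagumo's uniqueness criterion. Suppose $R_v\ge c^2>c_0^2$. By Lemma~\ref{l-comp}, $w:=v-v_{c_0}\ge0$. Fix $\theta$ with $g(1)/c^2<\theta<g(1)/c_0^2$. Both $v$ and $v_{c_0}$ are $o(r)$, so for small $r$
\[
\dot v<\theta\,\frac{h(r)f(1-v,r)}r,\qquad \dot v_{c_0}>\theta\,\frac{h(r)f(1-v_{c_0},r)}r .
\]
Hence $\dot w<\theta Lh(r)w/r\le w/r$ near $0$. Thus $w/r$ is strictly decreasing there and tends to $0$ at $0$. This contradicts $w\ge0$.
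\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}$(i)$--$(iii)$]
Part $(i)$ follows from Lemmas~\ref{l-first} and \ref{l-equiv} and Propositions~\ref{p-B} and \ref{p-c0}. By Lemma~\ref{l-nag}, $v_c\notin\mathcal V_0$ for $c>c_0$, so these wavefronts are flat. Lemma~\ref{l-dich} now gives $(ii)$. If $\sup R_v=c^2<+\infty$, then $B_c\le B^v$, so $B_c(1)=0$ and $c\ge c_0$. Together with Lemma~\ref{l-nag} this proves $(iii)$, both extrema being attained at $v_{c_0}$.
\end{proof}

\section{Estimates of the threshold speed}\label{s4}

Bounds in terms of integral averages are known for scalar equations \cite{ARR,GK,MP}. Step 2 below adapts the integral equation approach of \cite{ARR,GK} to the system. Put
\[
A(r):=\int_0^r\frac{\dd y}{a(1-y)},\qquad \mathcal A(r):=\int_0^rA=\int_0^r(r-y)\,\dd A(y),\qquad \mathcal K(r):=\int_0^rk,
\]
so that $\Lambda=\sup\mathcal K/\mathcal A$.

\begin{proof}[Proof of Theorem~\ref{T1}$(iv)$]
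\emph{Step 1. Lower bound.} Let $v=v_{c_0}$. For $y\le r$ we have $k(y)\le c_0^2(r-v(y))\frac{\dd}{\dd y}A(v(y))$. Integrating and using $v(r)<r$, we get $\mathcal K(r)\le c_0^2\mathcal A(r)$.

\emph{Step 2. Upper bound.} Replacing $a$ by $\max\{a,a(\varepsilon)\}$ multiplies $\Lambda$ by at most $\mathcal K(1)/\mathcal K(1-\varepsilon)$. So we may assume $a(0)>0$, and then $A$ is finite and convex on $[0,1]$. Suppose that $4\Lambda\le c^2<c_0^2$. Let $v=1-B_c^{-1}$ on $[B_c(1),1]$, and let $v=0$ on $[0,B_c(1)]$. The function $I(r):=\int_{v(r)}^r[A(y)-A(v(r))]\,\dd y$ satisfies
\[
\dot I=A(r)-A(v)-(r-v)\tfrac{\dd}{\dd r}A(v)\ge A(r)-A(v)-k(r)/c^2 .
\]
The ratio $A(v(r))/A(r)$ vanishes near $0$ and equals $1$ at $r=1$. Let $r$ be the first point where it equals $1/2$. Integration gives
\[I(r)>\mathcal A(r)/2-\mathcal K(r)/c^2\ge\mathcal A(r)/4.\]
On the other hand, let $T:=A(r)$. The function $\mu:=r-A^{-1}$ is convex on $[0,T]$, and $\mu(T)=0$. Hence
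\[
I(r)=\int_{T/2}^T\mu=\frac12\int_0^T\mu\Big(\frac{y+T}2\Big)\dd y\le\frac14\int_0^T\mu=\frac{\mathcal A(r)}4,
\]
a contradiction.

\emph{Step 3. The constant $4$ is optimal.} Here and in Step 4 we take $f=sr$, $g=s$, $h=h_j$, $a=s^2$ and $k_j=rh_j$. We denote the thresholds by $c_j$ and put $\Lambda_j:=\Lambda(a,k_j)$. For $h_j=\tanh(jr)$ we have $\Lambda_j\le1$. Suppose that $c_j\le c<2$ along a subsequence. There are $\delta,M>0$ such that $\Theta\ge(1-r)^2h_j(r)/c^2\ge1/4+\delta$ for $M/j\le r\le\delta$. By \eqref{u}, $u_\ell\ge\delta$ on arbitrarily long intervals, which is impossible. So $c_j^2/\Lambda_j\to4$.

\emph{Step 4. The constant $1$ is optimal.} Choose smooth $h_j$ satisfying $(H_2)$, with $\dot h_j(0)>0$ and $\int_0^1k_j=1$, that tend to $0$ uniformly outside every neighborhood of $1/2$. Then $\liminf\Lambda_j\ge1/\mathcal A(1/2)$, so the $c_j$ are bounded away from $0$. Let $v_j\in\mathcal V_0$ describe the slowest wavefront, and fix $0<r_-<1/2<r_+<1$.

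On $(0,r_-]$ we have $\Theta\to0$ uniformly. By \eqref{u}, for fixed $\delta\in(0,1)$ and large $j$, the inequality $u\le1-\delta$ at $r_-$ would persist for all smaller $r$. This contradicts steepness, so $v_j(r_-)\to0$. Next, $w:=r-v_j$ satisfies $w\dot w\ge-k_j/c_j^2$ and $w(1)=0$, so $v_j(r_+)\to r_+$. For large $j$, therefore,
\[
1\ge\int_{r_-}^{r_+}k_j=c_j^2\int_{r_-}^{r_+}(r-v_j)\,\dd A(v_j)\ge c_j^2\int_{v_j(r_-)}^{r_-}(r_--y)\,\dd A(y).
\]
Letting $j\to+\infty$ and then $r_-\to1/2$, we get $\limsup c_j^2\le1/\mathcal A(1/2)$. So $c_j^2/\Lambda_j\to1$.
\end{proof}

\begin{remark}\label{r-comp}
Under \eqref{old}, the estimates of \cite{MST} are $c_\sharp\le c_0\le c_*$, where
\[
c_\sharp^2=L_1M_g\max_{\psi\in\{1,\,2(1-r)\}}\int_0^1\psi\,g(1-r)h(r)r\,\dd r,\qquad c_*^2=4L_2\max g\,\sup\frac{h(r)}r .
\]
Take $k=rh$. The constant function $a=L_2\max g$ gives $4\Lambda\le4L_2\max g\max h\le c_*^2$. For the lower bound, let $\underline g(s):=\min_{[s,1]}g\ge M_gg(s)$ and $a=L_1s\underline g$. Then $L_1A(r)\underline g(1-r)\le-\ln(1-r)$. Moreover $\int_0^1k\varphi\le\Lambda\int_0^1A\varphi$ for every nonincreasing $\varphi\ge0$. The choice $\varphi=\psi\,\underline g(1-r)$ gives $c_\sharp^2\le\Lambda$.
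\end{remark}

\begin{proposition}\label{p-cK}
In case \eqref{K} with $d=0$, the threshold $c_K$ satisfies $12/25<c_K^2<1/2$.
\end{proposition}

\begin{proof}
For $v=r^2+r^3-r^4=r-r(1-r)^2(1+r)\in\mathcal V_0$, we compute
\[
R_v=\frac{(1+r-r^3)^2}{(1+r)(2+3r-4r^2)}=\frac{12}{25}+\frac{(1-5r+5r^3)^2+12r^2(1-r)}{25(1+r)(2+3r-4r^2)} .
\]
The last fraction is positive on $[0,1]$, so Theorem~\ref{T1}$(iii)$ gives the lower bound.

Now let $v=r^2+\frac23r^3-r^5+\frac13r^6=r-\frac13r(1-r)^2(3+3r+r^2-r^3)$. Then
\[
(r-v)\dot v-2r^2(1-v)^2=\tfrac19r^4(1-r)^3\big[(6-15r+15r^3)+r^4(16-6r-6r^2+2r^3)\big].
\]
This is positive in $(0,1)$, because $6-15r+15r^3\ge6-10/\sqrt3>0$. Hence $v\in\mathcal V_0$, $R_v<1/2$ and $c_K^2\le1/2$. Suppose that equality holds. Then $w:=v_{c_K}-v\ge0$ by Lemma~\ref{l-comp}. The function $2r^2(1-y)^2/(r-y)$ is uniformly Lipschitz in $y\in[0,r/2]$, and both $v$ and $v_{c_K}$ are $o(r)$. So $\dot w<Cw$ near $0$. Since $w(0)=0$, this contradicts $w\ge0$.
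\end{proof}

\section{Wavefronts for a diffusing nutrient}\label{s5}

From now on we assume \eqref{K}, and $z=(c,d)$ ranges over $(0,+\infty)^2$.

\subsection{The trajectory leaving the state $(0,1)$}

Existence and uniqueness of this trajectory were proved in \cite{MS}. We give a short argument that also yields continuity in both parameters.

\begin{proposition}\label{p-traj}
Problem \eqref{Pd} has exactly one solution in $(0,1)$. It depends continuously on $z$, locally uniformly in $s\in[0,1)$.
\end{proposition}

\begin{proof}
For $s_0\le1/2$, let $\mathcal X$ be the set of $B\in C[0,s_0]$ with $1-s\le B\le1$, with the uniform norm. Given $B\in\mathcal X$, the equation for $\kappa=1/p$ is
\[
\frac{\dd}{\dd s}(s\kappa)=\frac{1/\kappa-c}{d\,B}.
\]
Let $\bar p(r)$ be the positive root of $p(p-c)=dr$. The interval $[1/\bar p(1),1/\bar p(1-s_0)]$ is forward invariant. Starting at $s=\varepsilon$ and letting $\varepsilon\to0$, we get a solution on $(0,s_0]$ with values in it. The right-hand side decreases in $\kappa$, so this is the only bounded positive solution. Shrinking $s_0$ then shows that $p(0^+)=p_\infty$. For two data we have $\frac{\dd}{\dd s}(s|\kappa_1-\kappa_2|)\le C\|B_1-B_2\|$, whence $\|p_1-p_2\|\le C\|B_1-B_2\|$.

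Given $p$, the construction in Proposition~\ref{p-B} provides $\tilde B\in\mathcal X$ solving the first equation of \eqref{Pd}, with $1-s<\tilde B<1$ for $s>0$. At a positive maximum of $\tilde B_1^3-\tilde B_2^3$ we have $p_1^2\tilde W_1\le p_2^2\tilde W_2$, where $\tilde W_i=\tilde B_i+s-1\le s_0$. Hence $\|\tilde B_1-\tilde B_2\|\le Cs_0\|p_1-p_2\|$.

For small $s_0$, the map $B\mapsto\tilde B$ is thus a contraction, locally uniformly in $z$. The same estimates show that it is continuous in $z$. Its fixed point gives the unique local solution. This solution cannot reach the line $B=1-s$, so by \eqref{pmon} it continues to $(0,1)$.
\end{proof}

Along this trajectory we define
\[
\omega:=\varrho\sqrt r,\qquad P:=\frac{p\sqrt r}d=\omega+\frac cd\sqrt r,\qquad Q:=\frac{r^2}{d\,\omega}.
\]
Since $Q/P=r/(p\varrho)$, \eqref{pmon} gives $rP<Q<P$. From $s_\ell=r\Theta/u$, $\sqrt\Theta=s\sqrt r/p$ and \eqref{Pd}, we obtain
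\begin{equation}\label{three}
u(\ln r)_\ell=-u,\qquad u(\ln\Theta)_\ell=2\omega\sqrt\Theta-u,\qquad u(\ln\omega)_\ell=-\frac u2-\sqrt\Theta\,(P-Q).
\end{equation}
In particular, $r$ and $\omega$ are strictly decreasing.

\begin{lemma}\label{l-asy}
As $s\to0$, we have $u\to0$, $1-r\sim p_\infty\sqrt u$, $Z\sim2u^{3/2}/p_\infty$ and $\omega\to1/p_\infty$. Moreover, $Z>0$ for $0<s\le2/3$.
\end{lemma}

\begin{proof}
The function $j:=\dot W=1-p^2W/(sr)^2=1-u/\Theta$ satisfies
\[
\frac{\dd j}{\dd s}=\frac{2p\varrho(1-j)}{sr}-\frac{p^2j}{s^2r^2}-\frac{2(1-j)^2}r .
\]
At a zero of $j-\alpha s$, the derivative of $j-\alpha s$ is therefore $(2-\alpha p_\infty^2+o(1))/s$. So for each $\alpha\ne2/p_\infty^2$, the function $j-\alpha s$ has constant sign near $0$. It follows that $j/s$ has a limit $m$ in the extended real line, and that $W/s^2\to m/2\ge0$. If $m=+\infty$, the definition of $j$ gives $j\to-\infty$, a contradiction. Hence $j\to0$, and the same definition gives $m=2/p_\infty^2$. The asymptotic relations follow, since $1-r=s-W$, $Z=\Theta j+u^2$ and $p\varrho\to1$.

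At a first zero of $Z$ we have $u_\ell=0$ and $\Theta_\ell=Z_\ell\le0$. By \eqref{three} and \eqref{pmon},
\[
u\ge2\omega\sqrt\Theta=\frac{2\Theta p\varrho}s>\frac{2u(1-u)r}s=\frac{2u(1-s)}s,
\]
so $s>2/3$.
\end{proof}

\subsection{A comparison principle}

We write $z_1\prec z_2$ if $z_1\ne z_2$, $d_1\le d_2$ and $c_1/d_1\le c_2/d_2$. In this case $c_1<c_2$, and $p_\infty$ is larger for $z_2$. Both vertical lines (on which $d$ is fixed) and rays from the origin are totally ordered by $\prec$. Subscripts will indicate the trajectory.

Suppose that $Z_1>0$ on an initial arc of the first trajectory, along which $u$ increases from $0$ to $\bar u\le1$. We regard all quantities on this arc as functions of $u$. We then follow the \emph{second} trajectory and evaluate the quantities of the first one at $u=u_2$. The function $u_2$ need not be monotone. If $u(\ln y)_\ell=Y$ is one of the equations \eqref{three}, then \eqref{u} gives, along the second trajectory,
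\begin{equation}\label{ratio}
u\Big(\ln\frac{y_2}{y_1}\Big)_\ell=Y_2-\theta Y_1,\qquad\theta:=\frac{Z_2}{Z_1}=\frac{\Theta_2-u(1-u)}{\Theta_1-u(1-u)} .
\end{equation}
Note that
\begin{equation}\label{theta}
\Theta_2\le\Theta_1\quad\Longrightarrow\quad\theta\le\Theta_2/\Theta_1\le\sqrt{\Theta_2/\Theta_1}\le1 .
\end{equation}

\begin{lemma}\label{l-key}
If $z_1\prec z_2$, then $r_2<r_1$ and $\Theta_2<\Theta_1$ as long as $u_2<\bar u$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l-asy}, $r_2<r_1$, $\Theta_2<\Theta_1$ and $\omega_2<\omega_1$ for small $\ell>0$. While $\Theta_2\le\Theta_1$, \eqref{ratio} and \eqref{theta} show that $\lambda:=\sqrt{r_2/r_1}$ is nonincreasing, so $\lambda<1$. Suppose that $\Theta_2=\Theta_1$ at a first point $\ell_*$. Since $c_2/d_2\ge c_1/d_1$, on $(0,\ell_*]$ we have
\begin{equation}\label{PP}
\omega_2\ge\omega_1\quad\Longrightarrow\quad P_2>\lambda P_1 .
\end{equation}

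\emph{Step 1. At $\ell_*$ we have $\omega_2\ge\omega_1$ and}
\begin{equation}\label{zone}
r_1(1+\lambda+\lambda^2)=r_1+\sqrt{r_1r_2}+r_2>1 .
\end{equation}
At this point $\theta=1$ and $(\Theta_2/\Theta_1)_\ell\ge0$, so \eqref{ratio} gives $\omega_2\ge\omega_1$. By \eqref{PP}, $p_2/d_2>p_1/d_1$, and hence $p_2>p_1$. Since $\Theta_2=\Theta_1$, it follows that $\lambda s_2>s_1$. The two values of $u$ agree, so $1-s_2=\lambda^2(1-s_1)$. Substituting, we get $(1-s_1)(1-\lambda^3)>1-\lambda$. As $r_1>1-s_1$, this proves \eqref{zone}.

\emph{Step 2. Choice of a contact point for $\omega$.} Let $\ell_0\in(0,\ell_*]$ be the first point at which both $u_2\le u_2(\ell_*)$ and $\omega_2\ge\omega_1$. Then $u_2<u_2(\ell_0)$ on $(0,\ell_0)$. Otherwise an earlier point would have the same value of $u_2$ and a larger value of $\omega_2$. Consequently $\omega_2<\omega_1$ on $(0,\ell_0)$, while at $\ell_0$ we have $\omega_2=\omega_1$ and $(\omega_2/\omega_1)_\ell\ge0$. Moreover, neither $r_1$ nor $r_2$ is smaller at $\ell_0$ than at $\ell_*$. So \eqref{zone} also holds at $\ell_0$.

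\emph{Step 3. Contradiction at $\ell_0$.} By \eqref{ratio} and \eqref{theta},
\[
0\le-\frac u2-\sqrt{\Theta_2}\,(P_2-Q_2)+\theta\Big(\frac u2+\sqrt{\Theta_1}\,(P_1-Q_1)\Big)
\le\sqrt{\Theta_2}\,\big[(P_1-P_2)-(Q_1-Q_2)\big].
\]
We know that $P_2>\lambda P_1$, $Q_2\le\lambda^4Q_1$ and $Q_1>r_1P_1$. The last bracket is therefore smaller than
\[
(1-\lambda)P_1\big[1-r_1(1+\lambda+\lambda^2+\lambda^3)\big],
\]
which is negative by \eqref{zone}.
\end{proof}

\subsection{Classification of the wavefronts}

Define
\[
\mathcal M:=\{z:Z>0\text{ for all }s\in(0,1)\},\qquad \mathcal N:=\{z\in\mathcal M:B(1)>0\}.
\]
There is no wavefront for $z\in\mathcal N$. By Lemma~\ref{l-dich}, there is a steep wavefront for $z\in\mathcal M\setminus\mathcal N$. In both cases $u$ increases from $0$ to $1$.

\begin{lemma}\label{l-top}
In $(0,+\infty)^2$, the set $\mathcal M$ is closed and the set $\mathcal N$ is open. Moreover, $\mathcal M\subset(0,2)\times(0,4)$, and $\mathcal N$ contains all $z$ with $p_\infty\le1/10$.
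\end{lemma}

\begin{proof}
At a limit of points of $\mathcal M$ we have $Z\ge0$. At a zero of $Z$ we would have $Z_\ell=0$, hence $u_\ell=u_{\ell\ell}=\Theta_\ell=0$. Then \eqref{three} gives $Z_{\ell\ell}=\Theta_{\ell\ell}=2\Theta^{3/2}\omega_\ell/u<0$, which contradicts $Z\geq0$. So $\mathcal M$ is closed.

If $z\in\mathcal N$, then \eqref{Pd} is regular up to $s=1$, where $Z=\Theta>0$. The conditions $B>0$ and $Z>0$ on $[2/3,1]$ thus persist for nearby parameters. By Lemma~\ref{l-asy}, $\mathcal N$ is open.

If $z\in\mathcal M$, then $\Theta>1/4$ where $u=1/2$. By \eqref{pmon}, $p^2>\max\{c^2,dr\}$, so $c<2$ and $d<4$. Finally, let $p_\infty\le1/10$ and $s\ge1/2$. Since $W<s$, we have $\frac{\dd}{\dd s}B^3\ge-6p_\infty^2$. Hence $B^3\ge1/8-3/100>1/27$ and $\Theta>100/12>1/4$. Together with Lemma~\ref{l-asy}, this gives $z\in\mathcal N$.
\end{proof}

\begin{lemma}\label{l-order}
Let $z_1\prec z_2$.
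\begin{enumerate}[nosep,label=$(\roman*)$]
\item If $z_1\in\mathcal M\setminus\mathcal N$, then $z_2$ has a flat wavefront. In particular, $z_2\notin\mathcal M$.
\item If $z_2\in\mathcal M$, then $z_1\in\mathcal N$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ Lemma~\ref{l-key} applies with $\bar u=1$. If $B_2(1)>0$, then $u_2\to1$ and so $r_2<r_1\to0$, which is absurd. Thus $z_2$ has a wavefront. Suppose that it is steep, and let $\hat p_i:=p_i(1^-)\ge c_i$.

Along a steep wavefront, $v=1-s$ satisfies $\dd v/\dd r=\Theta/u\sim r/\hat p^{\,2}$. Therefore
\[1-u=v/r\sim r/(2\hat p^{\,2})\sim\Theta/2.\]
At equal values of $u\to1$ we thus have $\Theta_2/\Theta_1\to1$ and $r_2/r_1\to(\hat p_2/\hat p_1)^2$. By Lemma~\ref{l-key}, $\hat p_2\le\hat p_1$. Since $c_2>c_1$ and $d_2\ge d_1$, we get $(\hat p_2-c_2)/d_2<(\hat p_1-c_1)/d_1$. So eventually $\omega_2<\omega_1$, and
\[2\omega_2\sqrt{\Theta_2}-u<2\omega_1\sqrt{\Theta_1}-u<0.\]
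By \eqref{ratio} and \eqref{theta}, $\Theta_2/\Theta_1$ is eventually decreasing. Being smaller than $1$, it cannot tend to $1$. Hence the wavefront is flat.

$(ii)$ Suppose that $Z_1$ has a first zero, at which $u=\bar u<1$. Lemma~\ref{l-key} gives $Z_1>Z_2$ at equal values of $u<\bar u$. In the limit $Z_2\le0$ at $\bar u$, a contradiction. So $z_1\in\mathcal M$, and $(i)$ shows that $z_1\in\mathcal N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
The case $d=0$ is covered by Theorem~\ref{T1} and Proposition~\ref{p-cK}. For $d>0$, uniqueness follows from Lemma~\ref{l-equiv} and Proposition~\ref{p-traj}.

\emph{Step 1. Every $z\notin\mathcal M$ has a flat wavefront.} By Lemma~\ref{l-top}, there is a largest $\sigma>0$ with $\sigma z\in\mathcal M$, and $\sigma z\notin\mathcal N$. Lemma~\ref{l-order}$(ii)$ gives $\sigma<1$, and Lemma~\ref{l-order}$(i)$ gives the claim. By Lemma~\ref{l-dich}, the wavefront is therefore sharp for $z\in\mathcal M\setminus\mathcal N$, and classical with $\tau=+\infty$ for $z\notin\mathcal M$.

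\emph{Step 2. The threshold.} Let $c_0(d):=\sup\{c:(c,d)\in\mathcal M\}$, with $\sup\emptyset=0$. If $c_0(d)>0$, then $(c_0(d),d)\in\mathcal M\setminus\mathcal N$ by Lemma~\ref{l-top}. By Lemma~\ref{l-order}$(ii)$,
\[
\mathcal N=\{(c,d):0<c<c_0(d)\},\qquad\mathcal M=\{(c,d):0<c\le c_0(d)\}.
\]
As $\mathcal N$ is open and $\mathcal M$ is closed, $c_0$ is continuous in $(0,+\infty)$. Lemma~\ref{l-order}$(ii)$, applied along rays, shows that $c_0(d)>0$ implies $c_0>0$ on $(0,d]$. Hence $\{d>0:c_0(d)>0\}=(0,d_*)$ for some $d_*\in(0,4]$. This proves $(i)$ and $(ii)$.

\emph{Step 3. The estimates.} By \eqref{pmon}, the function $B$ is a subsolution of \eqref{P0} for the speed $c$ and a supersolution for the speed $p_\infty$. So Lemma~\ref{l-comp} gives $B_{p_\infty}\le B\le B_c$. A wavefront therefore exists if $c\ge c_K$. None exists if $p_\infty<c_K$, that is, if $c<c_K-d/c_K$. This proves the bounds on $c_0(d)$ in \eqref{num}, the continuity of $c_0$ at $0$, and $d_*\ge c_K^2$.

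Finally, consider a sharp wavefront and put $X:=s^2/p^2=\Theta/r$. By \eqref{Pd}, $B\dot X=2s\varrho/p<2s/d$. Integrating \eqref{u}, and then integrating by parts, we find
\[
\frac12=\int_0^{+\infty}Z\,\dd\ell<\int_0^{+\infty}\Theta\,\dd\ell=-\int_0^1X\dot B\,\dd s=\int_0^1B\dot X\,\dd s<\frac1d .
\]
Thus $d<2$, and so $d_*\le2$.
\end{proof}

\noindent\textit{Note.} The formula in Theorem~\ref{T1}$(iii)$ is modeled on the min-max principle of Hadeler and Rothe~\cite{HR} for scalar equations.

\end{document}
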